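\documentclass[aps,twocolumn,prd,floatfix,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,slashed,hyperref}

\begin{document}

\title{Flippon Bulk Region for Dark Matter in No-Scale $\mathcal{F}$-$SU(5)$ with a Universal Gaugino Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that No-Scale $\mathcal{F}$-$SU(5)$ has a bulk region reaching a Bino mass of about 520~GeV, five times the previous 103~GeV, with no new fields, a universal gaugino mass, and $M_0=A_0=0$. The Bino annihilates in the $s$ wave into the charged singlet flippon, which we take to be light and whose scalar partners are maximally mixed by a bilinear soft term. The relic density is derived in closed form at leading order. The $s$-wave rate comes within 4\% of the largest that any soft terms allow in this channel. The gluino lies below about 2.9~TeV, largely within reach of the High-Luminosity LHC.
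\end{abstract}
\maketitle

\textbf{Introduction~--}~Supersymmetry (SUSY) stabilizes the weak scale, unifies the gauge couplings, and offers the Lightest Supersymmetric Particle (LSP) as a thermal dark matter (DM) candidate~\cite{Goldberg}. The LHC has not found it, and gluinos decaying to top quarks and a light LSP are now excluded up to 2.44~TeV~\cite{ATLASgluino}. One response to the resulting fine-tuning problem is Super-Natural SUSY~\cite{Leggett}. There, No-Scale Supergravity (SUGRA)~\cite{Cremmer} ties all mass parameters to one gaugino mass $M_{1/2}$, so that the usual fine-tuning measure~\cite{EENZ} remains of order one.

Dark matter is harder to accommodate. A Bino LSP is overproduced unless it lies on a resonance, coannihilates, mixes with other neutralinos, or annihilates through the exchange of light scalars. The last option is the bulk region. Yin, Maxin, Nanopoulos and Li~\cite{Yin} define it by $\mathcal{R}_\phi\equiv m_\phi/m_{\tilde\chi_1^0}-1\gtrsim10\%$ for the light scalars $\phi$. They found a right-handed slepton bulk with $m_{\tilde\chi_1^0}\leq103.0$~GeV in $\mathcal{F}$-$SU(5)$, and $m_{\tilde\chi_1^0}\leq117.7$~GeV in the phenomenological Minimal Supersymmetric Standard Model (pMSSM). A recent update again ends at 103~GeV~\cite{LMN26}. So light a Bino forced these authors to give up the universal gaugino mass. With universality retained, the one-parameter model reaches the observed density only by stau coannihilation and only for $m_{\tilde g}\lesssim2.3$~TeV, and heavier spectra have been rescued by entropy dilution~\cite{Ford}. Can the bulk be made heavy enough to coexist with a universal gaugino mass?

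In this paper we show that it can, using fields that $\mathcal{F}$-$SU(5)$ already contains. The model includes a vector-like charged singlet, which previous studies decoupled together with the vector-like quarks. We give it its own mass, below that of the Bino, and a bilinear soft term. These are our two departures from the one-parameter model.

Two known ideas enter. Abdullah and Feng~\cite{AF} observed that Binos annihilate efficiently into vector-like leptons (see also Ref.~\cite{Araz}). With freely chosen scalar masses, no bilinear term, and $\mathcal{R}_\phi\geq5\%$, the Bino reaches 540~GeV for one vector-like singlet and 740~GeV for two~\cite{AFIL}. It is also well known that left-right sfermion mixing lifts the helicity suppression of Bino annihilation~\cite{Falk,Fukushima}. We shall see that the spectrum of Refs.~\cite{AF,AFIL} cannot arise in No-Scale SUGRA, where their unmixed mechanism stops near 215~GeV. What is new here is the use of the gauge-invariant bilinear to mix the vector-like scalars, the bulk region that this opens under No-Scale boundary conditions, and a proof that its $s$-wave rate is nearly optimal. All of our numbers follow from the formulas below or are quoted from published spectra. No numerical scan was performed.

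\textbf{The $\mathcal{F}$-$SU(5)$ Model~--}~The gauge group is flipped $SU(5)\times U(1)_X$~\cite{flipped}. Each family consists of $F=(\mathbf{10},1)$, $\bar f=(\bar{\mathbf 5},-3)$ and $\bar l=(\mathbf 1,5)$. The Higgs fields are $H=(\mathbf{10},1)$, $h=(\mathbf 5,-2)$ and their conjugates. The vector-like ``flippons'' are $XF=(\mathbf{10},1)$, $Xl=(\mathbf 1,-5)$ and their conjugates~\cite{Jiang}. The $SU(3)_C$ and $SU(2)_L$ couplings meet at $M_{32}\sim10^{16}$~GeV, and full unification occurs at $M_{\mathcal F}\sim3\times10^{17}$~GeV.

Since $XF$ and $Xl$ are different representations, no gauge symmetry relates their masses. We keep $XF$ at the usual scale $M_V$ and give $Xl$ the mass $m_E$. Let $(\varphi,\psi)$ and $(\varphi',\psi')$ be the components of $\overline{Xl}$ and $Xl$, with hypercharges $+1$ and $-1$. In the conventions of Ref.~\cite{Martin},
\begin{align}
W&\supset m_E\,Xl\,\overline{Xl},\nonumber\\
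V_{\rm soft}&\supset m_s^2(|\varphi|^2+|\varphi'|^2)+Bm_E(\varphi\varphi'+{\rm c.c.}),\nonumber\\
\mathcal L&\supset-\sqrt2g'(\varphi^*\psi-\varphi'^*\psi')\tilde B+{\rm h.c.}
\end{align}
We take $m_E$ and the Bino mass $M\equiv m_{\tilde\chi_1^0}$ positive and $B$ real. The fermions form an R-even Dirac lepton $E=(\psi,\psi'^\dagger)$. The scalar eigenstates are $\phi_\mp=(\varphi\mp\varphi'^*)/\sqrt2$, with
\begin{equation}
m_\mp^2=m_E^2+m_s^2\mp Bm_E .
\label{masses}
\end{equation}
After a rephasing of $\phi_+$, their couplings to the four-component Bino $\chi$ are
\begin{equation}
\mathcal L\supset-g'\left(\phi_-^*\,\bar\chi E+\phi_+^*\,\bar\chi\,i\gamma_5E\right)+{\rm h.c.}
\label{couplings}
\end{equation}
Unlike stau mixing, this mixing is maximal and needs neither electroweak symmetry breaking nor a large coupling to the Higgs boson.

The lepton $E$ decays to $W\nu$, $Z\tau$ and $h\tau$ through a small Yukawa coupling $\lambda_E\,\overline{Xl}\,\bar f_3h$, which also lets $\phi_-$ decay to $\tau\chi$. We take $\lambda_E\sim10^{-3}$. Then $\Gamma_E\sim\lambda_E^2\cos^2\!\beta\,m_E/16\pi\sim10^{-7}$~GeV, far above the Hubble rate at freeze-out, $5\times10^{-16}$~GeV. Hence $E$ stays in equilibrium, while the effect of $\lambda_E$ on the spectrum is negligible.

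\textbf{No-Scale SUGRA with a Flippon Bilinear~--}~At $M_{\mathcal F}$ we impose
\begin{equation}
M_5=M_{1X}=M_{1/2},\quad M_0=A_0=0,\quad B=B_0 .
\end{equation}
A nonzero $B_0$ does not spoil the No-Scale structure. For untwisted matter, multiplying the bilinear and trilinear superpotential terms by powers $n_2$ and $n_3$ of $T+c$, with $T$ the volume modulus and $c$ a constant, gives $M_0=0$, $B_0=-n_2m_{3/2}$ and $A_0=-n_3m_{3/2}$~\cite{EGNO}. We need only $n_3=0$, and $n_2\neq0$ for the $Xl$ mass. There is still one source of SUSY breaking, and $B_0/M_{1/2}$ is a pure number, which we treat as a parameter. As in Ref.~\cite{Yin}, $\tan\beta$ is an input.

The singlets feel a single $U(1)$ at each scale $Q$. For a coupling $g$ with gaugino mass $M_\lambda$, beta coefficient $b$ and squared charge $C$, the one-loop equations are~\cite{Martin}
\begin{equation}
16\pi^2\frac{d}{d\ln Q}\begin{pmatrix}M_\lambda\\ m_s^2\\ B\end{pmatrix}
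=g^2\begin{pmatrix}2bM_\lambda\\-8CM_\lambda^2\\8CM_\lambda\end{pmatrix}.
\label{rge}
\end{equation}
Thus $m_s^2+2CM_\lambda^2/b$ and $B-4CM_\lambda/b$ are constant. The field content gives $(C,b)=(3/5,42/5)$ below $M_{32}$ and $(5/8,37/4)$ above it. With a hat denoting the value at $M_{32}$,
\begin{align}
m_s^2&=\tfrac17(\hat M_1^2-M^2)+\tfrac5{37}(M_{1/2}^2-\hat M_{1X}^2),\nonumber\\
B&=B_0-\tfrac27(\hat M_1-M)-\tfrac{10}{37}(M_{1/2}-\hat M_{1X}).
\label{rgsol}
\end{align}
Here we have ignored the small change in $b$ over the three $e$-folds below $M_V$. The matching at $M_{32}$~\cite{Yin} gives $\hat M_1/\hat M_{1X}=\alpha_1/\alpha_{1X}$, which is unity to about 1\%. Moreover $1/7$ and $5/37$ differ by only 6\%, so Eq.~(\ref{rgsol}) depends essentially on $M_{1/2}/M$ alone. This ratio is about 4.4 for $M_V=10$~TeV~\cite{Ford}, and therefore
\begin{equation}
m_s^2\simeq2.5\,M^2,\qquad B\simeq B_0-0.95\,M .
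\label{noscale}
\end{equation}
Because $\overline{Xl}$ and $\bar l$ have the same charges, $m_s$ is also the soft mass of the right-handed selectron. As a check, the corresponding spectrum of Ref.~\cite{Ford} has $m_{\tilde\tau_1}^2=2.33M^2$, slightly lower, as expected from the tau Yukawa coupling.

\textbf{Analytical Procedure~--}~We adopt the criteria of Ref.~\cite{Yin}, with a stronger gluino limit:
\begin{itemize}
\item The LSP is at least 99.9\% Bino, and $2M$ is far from every Higgs mass.
\item $\mathcal R_\phi\geq10\%$ for every scalar, now including $\phi_\mp$.
\item $0.114\leq\Omega h^2\leq0.126$~\cite{Planck}, from annihilation alone.
\item $m_{\tilde g}\geq2.44$~TeV and $122\leq m_h\leq128$~GeV, together with the limits from rare $B$ decays and direct detection.
\end{itemize}

We first compute $\chi(p_1)\chi(p_2)\to E(k_1)\bar E(k_2)$. We measure masses in units of $M$ and define
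\begin{equation}
y=m_E/M,\qquad\beta_E=\sqrt{1-y^2}.
\end{equation}
In the center-of-mass frame, let each Bino have momentum $\sqrt\epsilon$ and energy $\omega=\sqrt{1+\epsilon}$. The final momentum is $k=\sqrt{\beta_E^2+\epsilon}$, and we put $z=\sqrt\epsilon\,k\cos\theta$. The $t$-channel propagators are $D^t_\mp=1/(d_\mp+2\epsilon-2z)$, where by Eq.~(\ref{masses})
\begin{equation}
d_\mp=m_\mp^2+1-y^2=1+m_s^2\mp By .
\label{denoms}
\end{equation}
We also define $n^t_\mp=\omega^2\pm y-z$. The $u$-channel quantities follow from $z\to-z$. With $\Gamma_-=1$ and $\Gamma_+=i\gamma_5$, Eq.~(\ref{couplings}) gives
\begin{align}
\mathcal M={}&g'^2\sum_{a=\mp}D_a^t\,[\bar u(k_1)\Gamma_au(p_1)]\,[\bar v(p_2)\Gamma_av(k_2)]\nonumber\\
&-(p_1\leftrightarrow p_2).
\end{align}
The $t$--$u$ interference is a single trace,
\begin{equation*}
{\rm Tr}[(\slashed k_1+y)\Gamma_a(\slashed p_1+1)\Gamma_b(\slashed k_2+y)\Gamma_a(\slashed p_2+1)\Gamma_b].
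\end{equation*}
It equals $4[(n_a^t)^2+(n_a^u)^2-4\epsilon k^2]$ for $a=b$, and $-4[(n_a^t)^2+(n_b^u)^2-4\omega^4]$ for $a\neq b$. The spin sum $\mathcal Q\equiv\sum|\mathcal M|^2/16g'^4$ is then
\begin{align}
\mathcal Q={}&\sum_a\Big\{(D_a^tn_a^t)^2+(D_a^un_a^u)^2\nonumber\\
&\qquad-\tfrac12D_a^tD_a^u\big[(n_a^t)^2+(n_a^u)^2-4\epsilon k^2\big]\Big\}\nonumber\\
&+\tfrac12\sum_{a\neq b}D_a^tD_b^u\big[(n_a^t)^2+(n_b^u)^2-4\omega^4\big].
\end{align}
We expand to second order in $z$ and use the angular average $\langle z^2\rangle=\epsilon k^2/3$. This gives
\begin{equation}
\langle\mathcal Q\rangle=(D_-n_--D_+n_+)^2_{z=0}+\tfrac13\epsilon\beta_E^2\,\mathcal C+O(\epsilon^2),
\end{equation}
where, with $G_\mp=1/d_\mp$ and $u_\mp=(1\pm y)G_\mp$,
\begin{align}
\mathcal C={}&\sum_aG_a^2(20u_a^2-16u_a+7)\nonumber\\
&+2G_-G_+[1-4y(G_--G_+)]\nonumber\\
&-8u_-u_+(G_-^2+G_+^2-G_-G_+).
\end{align}
The cross section times the laboratory velocity is
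\begin{equation}
\sigma v=\frac{g'^4}{8\pi M^2}\frac{k\langle\mathcal Q\rangle}{\omega(1+2\epsilon)}
=\frac{g'^4}{8\pi M^2}(\Sigma_0+\Sigma_1\epsilon+\dots),
\end{equation}
with
\begin{align}
\Sigma_0={}&\beta_E\mathcal A^2,\quad
\mathcal A=u_--u_+=\frac{2y(1+m_s^2+B)}{(1+m_s^2)^2-B^2y^2},\label{S0}\\
\Sigma_1={}&\beta_E\Big\{\mathcal A^2\Big(\frac1{2\beta_E^2}-\frac52\Big)+\frac{\beta_E^2}3\,\mathcal C\nonumber\\
&+2\mathcal A\big[G_-(1-2u_-)-G_+(1-2u_+)\big]\Big\}.\label{S1}
\end{align}

Two limits check these expressions. For $B=0$, Eq.~(\ref{S0}) reproduces Eq.~(17) of Ref.~\cite{AFIL}. For $y=0$ and $d_-=d_+$, Eq.~(\ref{S1}) gives
\begin{equation}
\Sigma_1=\frac83\,\frac{r^2(1+r^2)}{(1+r)^4},\qquad r=\frac{M^2}{m_{\tilde l}^2},
\label{pwave}
\end{equation}
for each chiral scalar, which is the standard slepton result~\cite{ADG}. By Eq.~(\ref{noscale}), the three ordinary right-handed sleptons thus add $\Sigma_\ell=0.386$ to $\Sigma_1$.

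At $x=M/T$ the thermal average replaces $\epsilon$ by $3/2x$~\cite{Gondolo}. The standard freeze-out solution~\cite{Griest} is
\begin{align}
\Omega h^2&=\frac{1.07\times10^9\,{\rm GeV}^{-1}\,x_f}{\sqrt{g_*}\,M_{\rm Pl}}\;\frac{8\pi M^2}{g'^4\,\Sigma_{\rm eff}},\nonumber\\
\Sigma_{\rm eff}&=\Sigma_0+\frac3{4x_f}(\Sigma_1+\Sigma_\ell),\nonumber\\
x_f&=\ln\frac{0.095\,M_{\rm Pl}M\langle\sigma v\rangle}{\sqrt{g_*x_f}} .
\label{freeze}
\end{align}
We use $g'=0.36$ and $g_*=86.25$. In the region of interest $x_f\simeq24$, so that
\begin{equation}
\Omega h^2=\frac{0.12}{\Sigma_{\rm eff}}\left(\frac M{595~{\rm GeV}}\right)^2 .
\label{master}
\end{equation}

We can test this procedure on three published MicrOMEGAs results in which the flippons are heavy. For the 92.3 and 161.3~GeV benchmarks of Ref.~\cite{Yin}, Eqs.~(\ref{pwave}) and (\ref{freeze}) give $\Omega h^2=0.139$ and $0.364$. The published annihilation-only values are $0.147$ and $0.386$. For the 447~GeV point of Ref.~\cite{Ford} we find $4.13$, against $4.17$. In addition, Eq.~(\ref{master}) corresponds to the canonical $s$-wave value $2.2\times10^{-26}~{\rm cm^3/s}$~\cite{Steigman}. We therefore assign an uncertainty of about 10\% to $\Omega h^2$, or 5\% to $M$.

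Coannihilation needs separate attention, because a nearby scalar can also dilute an efficient annihilation rate. The abundance of $\phi_-$ relative to $\chi$ is $w=(1+\mathcal R)^{3/2}e^{-\mathcal Rx}$, where $\mathcal R\equiv\mathcal R_{\phi_-}$. All coannihilation cross sections are positive, so the effective rate~\cite{Griest} is at least $\langle\sigma v\rangle/(1+w)^2\geq(1-2w)\langle\sigma v\rangle$. For an $s$-wave rate, the fractional loss after freeze-out is at most
\begin{equation}
2x_f\int_{x_f}^\infty\frac{w\,dx}{x^2}\leq\frac{2(1+\mathcal R)^{3/2}e^{-\mathcal Rx_f}}{1+\mathcal Rx_f}.
\label{dilution}
\end{equation}
This is 6\% at $\mathcal R=10\%$ and 0.4\% at $\mathcal R=20\%$. The omitted coannihilation processes carry the same Boltzmann weight and the same power of $g'$, and act in the opposite direction.

\textbf{Analytical Results~--}~By Eqs.~(\ref{denoms}) and (\ref{noscale}), $d_-+d_+=7$. Fixing $\mathcal R$ sets $d_-=(1+\mathcal R)^2+1-y^2$, and Eqs.~(\ref{S0}), (\ref{S1}) and (\ref{master}) then give the Bino mass. The results are collected in TABLE~\ref{T1}. Along the boundary $\mathcal R=10\%$ there is a broad maximum near $y=0.9$, so the bulk region extends to
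\begin{equation}
m_{\tilde\chi_1^0}\simeq520~{\rm GeV}.
\label{main}
\end{equation}
The rate is continuous in $B$. At $y=0.9$, lowering $B$ from $2.33M$ to zero raises $\mathcal R$ and carries $\Sigma_{\rm eff}$ from 0.756 to 0.125. Every Bino mass from 210 to 517~GeV therefore attains $\Omega h^2=0.12$ with $\mathcal R\geq10\%$. The ordinary sleptons have $\mathcal R_\phi\gtrsim50\%$ at moderate $\tan\beta$, and supply only about 2\% of the rate at the heavy end.

\begin{table}[t]
\begin{tabular}{ccccccc}
\hline\hline
$y$&$\mathcal R$&$B/M$&$\Sigma_0$&$\Sigma_1$&$\Sigma_{\rm eff}$&$M$ (GeV)\\
\hline
0.70&10\%&2.54&0.620&$-1.47$&0.586&455\\
0.80&10\%&2.41&0.739&$-1.71$&0.698&497\\
0.88&10\%&2.35&0.788&$-1.46$&0.754&517\\
0.90&10\%&2.33&0.782&$-1.22$&0.756&517\\
0.92&10\%&2.32&0.761&$-0.81$&0.748&515\\
\hline
0.90&15\%&2.21&0.668&$-0.96$&0.650&480\\
0.90&20\%&2.08&0.573&$-0.76$&0.562&446\\
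0.90&82\%&0&0.115&$-0.09$&0.125&210\\
\hline\hline
\end{tabular}
\caption{The Bino mass giving $\Omega h^2=0.12$, for $m_s^2=2.5M^2$.}
\label{T1}
\end{table}

Equation~(\ref{main}) is insensitive to the approximations in Eq.~(\ref{noscale}). At fixed $y$ and $\mathcal R$, the soft mass enters $\mathcal A$ only through $u_+$, which is 0.018 at the endpoint, compared with $u_-=1.357$. Varying $m_s^2/M^2$ from 1.7 to 3.5 moves the endpoint by less than 1\%. A shift $\pm\delta$ of the two soft masses squared, as produced by $D$ terms, reduces the mixing to $\sin2\theta_E=Bm_E/\sqrt{B^2m_E^2+\delta^2}$. By Eq.~(\ref{general}) below, $\delta=0.3M^2$ costs less than 1\% in $\mathcal A$. Such effects mainly change the value of $B_0$ that is needed. The same endpoint thus holds in the Generalized No-Scale SUGRA of Ref.~\cite{Yin}, where $M_{1X}\neq M_5$ frees the gluino mass.

The bilinear term is indispensable. For $B=0$, as assumed in Ref.~\cite{AFIL}, Eq.~(\ref{S0}) gives $\Sigma_0=4y^2\beta_E/3.5^2\leq0.126$, and $M$ cannot exceed about 215~GeV. For $B_0=0$, the running makes $B$ negative and the interference in Eq.~(\ref{S0}) is destructive. Then $\Sigma_0\leq0.074$, and the limit falls to about 170~GeV. With a universal gaugino mass, both cases have a gluino well below the LHC limit.

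We now embed the region in a complete spectrum. Table~I of Ref.~\cite{Ford} contains a No-Scale point with $M_{1/2}=1950$~GeV, $M_V=10$~TeV, $\tan\beta=9$ and $m_t=173.1$~GeV. It has $M=447$~GeV, $m_{\tilde g}=2532$~GeV and $m_h=125.11$~GeV. Its rare decay rates, ${\rm BR}(b\to s\gamma)=3.61\times10^{-4}$ and ${\rm BR}(B_s^0\to\mu^+\mu^-)=3.1\times10^{-9}$, are acceptable, but its relic density is 4.17. Choosing $y=0.9$ and $\mathcal R=20\%$ brings the density to 0.12. This is Point~A of TABLE~\ref{T2}.

\begin{table}[t]
\begin{tabular}{ccc}
\hline\hline
&Point A&Point B\\
\hline
$M_{1/2}$&1970&2280\\
$M_0,\ A_0$&0&0\\
$\tan\beta$&9&9\\
$m_E$&402&465\\
$B_0$&1350&1700\\
\hline
$m_{\tilde\chi_1^0}$&447&517\\
$m_{\phi_-}$&536&569\\
$m_{\phi_+}$&1020&1200\\
$m_{\tilde e_R}$&710&820\\
$m_{\tilde\tau_1}$&680&790\\
$m_{\tilde t_1}$&2170&2510\\
$m_{\tilde g}$&2530&2930\\
\hline
$\mathcal R_{\phi_-}$&20\%&10\%\\
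$\Omega h^2$ (annihilation only)&0.12&0.12\\
Dilution bound, Eq.~(\ref{dilution})&0.4\%&6\%\\
$\sigma v$ today ($10^{-26}~{\rm cm^3/s}$)&2.2&2.3\\
\hline\hline
\end{tabular}
\caption{Two benchmark points, with masses in GeV. The Bino, stau, stop and gluino masses of Point~A are taken from Ref.~\cite{Ford}, and those of Point~B are rescaled by $517/447$. They are subject to the few-percent shifts estimated in the text.}
\label{T2}
\end{table}

Lowering the $Xl$ threshold from $M_V$ to $m_E$ barely disturbs this spectrum. At one loop it leaves $M_{32}$ and $\alpha_5(M_{32})$ unchanged. It lowers $\alpha_1^{-1}(M_{32})$ by $(6/5)\ln(M_V/m_E)/2\pi=0.61$, and so lowers $\alpha_{1X}^{-1}(M_{32})$ by 0.64. Since $b_5=-2$ and $b_X=37/4$, the unified inverse coupling $\alpha_{\mathcal F}^{-1}\simeq13$ falls by $0.64\times2/11.25=0.11$. The ratios $M_i/\alpha_i=M_{1/2}/\alpha_{\mathcal F}$ do not run at one loop, so raising $M_{1/2}$ by 0.9\% restores all three low-energy gaugino masses.

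The $SU(5)$ contribution to a scalar mass squared is $C_5(\hat M_5^2-M_{1/2}^2)$, with Casimir $C_5\leq18/5$. It therefore drops by at most $0.065M_{1/2}^2$. This is about 1\% in the first-generation squark masses and 3\% in the stop mass, which shifts $m_h$ by no more than about 0.3~GeV. We have not reimposed the condition $B_\mu(M_{\mathcal F})=0$ used in Ref.~\cite{Ford}; Ref.~\cite{Yin} does not impose it either.

Point~B rescales the same spectrum to the end of the bulk. Its Higgs mass should also be acceptable, since Ref.~\cite{Ford} finds $m_h=125.68$~GeV for a neighboring point with $M=548$~GeV and $m_t=173.7$~GeV. Using $m_{\tilde g}\simeq5.7M$ and the gluino limit, the universal bulk region is
\begin{align}
430~{\rm GeV}&\lesssim m_{\tilde\chi_1^0}\lesssim520~{\rm GeV},\nonumber\\
2.44~{\rm TeV}&\lesssim m_{\tilde g}\lesssim2.9~{\rm TeV},
\end{align}
with $B_0\simeq0.7M_{1/2}$. The $5\sigma$ gluino reach of the High-Luminosity LHC, about 2.8~TeV~\cite{LMN26}, covers most of it.

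The relic density is not finely tuned. At Point~A, differentiating the $s$-wave term gives $\partial\ln\Omega/\partial\ln p=-3.4$, $0.7$ and $4.8$ for $p=B_0$, $m_E$ and $M_{1/2}$. If all masses scale together, as in Super-Natural SUSY, the sensitivity is 2. The singlets communicate with the Higgs sector only through hypercharge and the tiny $\lambda_E$, so they do not affect the argument of Ref.~\cite{Leggett} for electroweak naturalness.

Spin-independent scattering proceeds by Higgs exchange~\cite{Cheung}. With $v=246$~GeV and a nucleon form factor $f_N=0.30$,
\begin{equation}
\sigma_{SI}\simeq5.9\times10^{-43}\,{\rm cm^2}\left[\frac{2M_Z^2s_W^2(M+\mu\sin2\beta)}{v(\mu^2-M^2)}\right]^2 .
\label{SI}
\end{equation}
Reference~\cite{Ford} does not list $\mu$. The tree-level relation $\mu^2\simeq m_A^2\sin^2\beta-m_{H_d}^2$, with $m_{H_d}\simeq m_{\tilde e_L}$, gives 2.9~TeV for the $M_5=1960$~GeV point of Ref.~\cite{LMN26}. For any $\mu$ between 2 and 3~TeV, the LSP of Point~A is more than 99.9\% Bino and $\sigma_{SI}=(2\text{--}8)\times10^{-48}~{\rm cm^2}$. This is below the LUX-ZEPLIN limit, which is about $10^{-47}~{\rm cm^2}$ at this mass~\cite{LZ}. The cross sections tabulated in Ref.~\cite{LMN26} are three to four times larger than Eq.~(\ref{SI}) gives for the same inputs, and that normalization would place Point~A near the limit. For $\mu<0$ the two terms in Eq.~(\ref{SI}) largely cancel, and the limit is satisfied with either normalization.

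The light flippon is allowed. Singlet leptons decaying to taus are excluded only below about 170~GeV~\cite{CMSVLL}. The Wino, near 0.9~TeV, is closer to present sensitivity. ATLAS excludes Winos up to 1060~GeV for an LSP below 400~GeV~\cite{ATLASwino}. Our Bino is heavier than that, but we have not recast the search. Annihilation into $E\bar E$ continues today at the thermal rate, and this final state is a target for the Cherenkov Telescope Array~\cite{AFIL}.

The electroweak vacuum is metastable. Running Eq.~(\ref{rge}) upward with $K=M_1(Q)/M$ and $m_E\propto K^{-1/7}$, we find in units of $M$
\begin{align}
m_-^2(Q)={}&y^2K^{-2/7}+m_s^2-\tfrac17(K^2-1)\nonumber\\
&-yK^{-1/7}\left[B+\tfrac27(K-1)\right].
\end{align}
For both benchmarks this stays positive up to $K\simeq2.7$, that is, up to $Q_c>10^{14}$~GeV. The $D$-flat direction $\phi_-$ turns over only at field values of order $Q_c$. The tunneling action is then of order $(Q_c/m_-)^2\gtrsim10^{22}$~\cite{Riotto}, so the lifetime vastly exceeds the age of the Universe. We assume that the Universe settles in this vacuum.

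Finally, we remove the No-Scale conditions and ask how much more this channel could give. Let the scalars $(\varphi,\varphi'^*)$ have an arbitrary Hermitian mass matrix $\mathbf m^2$, including a CP phase, with no mixing with the ordinary sleptons. Define $\mathbf G=(\mathbf m^2+1-y^2)^{-1}$. Two Binos at rest form a spin singlet, so their spinors combine into $(\slashed p+1)\gamma_5$ with $p=(k_1+k_2)/2$. Using $\bar u\slashed pv=0$ and $\bar u\slashed p\gamma_5v=y\,\bar u\gamma_5v$, the amplitude is proportional to
\begin{equation*}
\bar u(k_1)\big[(y\,{\rm tr}\,\mathbf G-2\,{\rm Re}\,G_{12})\gamma_5-2i\,{\rm Im}\,G_{12}\big]v(k_2).
\end{equation*}
The two structures do not interfere, and their spin sums are in the ratio $1:\beta_E^2$. Normalizing to Eq.~(\ref{S0}),
\begin{equation}
\Sigma_0=\beta_E\big[(y\,{\rm tr}\,\mathbf G-2\,{\rm Re}\,G_{12})^2+4\beta_E^2({\rm Im}\,G_{12})^2\big].
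\label{general}
\end{equation}
Let $g_1\geq g_2>0$ be the eigenvalues of $\mathbf G$, so that $2|G_{12}|\leq g_1-g_2$. Since $\beta_E\leq1$, the triangle inequality gives
\begin{equation*}
\sqrt{\Sigma_0/\beta_E}\leq y(g_1+g_2)+(g_1-g_2)\leq(1+y)g_1 .
\end{equation*}
If both scalars have $\mathcal R_\phi\geq\mathcal R$, it follows that
\begin{equation}
\Sigma_0\leq\frac{\sqrt{1-y^2}\,(1+y)^2}{[(1+\mathcal R)^2+1-y^2]^2}.
\label{bound}
\end{equation}
The bound is sharp. It is approached for maximal real mixing as $\phi_+$ decouples.

For $\mathcal R=10\%$, the maximum of Eq.~(\ref{bound}) is 0.817, at $y=0.865$. No-Scale $\mathcal{F}$-$SU(5)$ reaches 0.788, which is 96\% of this value. Without mixing, Eq.~(\ref{general}) gives at most $4y^2\beta_E/(2.21-y^2)^2\leq0.721$. That unmixed optimum also requires $m_s^2\simeq0.4M^2$, which in No-Scale SUGRA would put the selectron below the Bino. For comparison with Ref.~\cite{AFIL} we may use its looser $\mathcal R=5\%$, where coannihilation is no longer negligible. At $y=0.9$ our formulas then give about 530~GeV for its unmixed spectrum, consistent with the quoted 540~GeV, and 560~GeV for the No-Scale spectrum.

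\textbf{Conclusion~--}~The bulk region of $\mathcal{F}$-$SU(5)$ does not end at 103~GeV. If the charged singlet flippon is lighter than the Bino and has a positive bilinear term, annihilation alone gives the observed relic density up to $m_{\tilde\chi_1^0}\simeq520$~GeV, under the same criterion $\mathcal R_\phi\geq10\%$. This is heavy enough to restore the universal gaugino mass with $M_0=A_0=0$. No other choice of the flippon soft terms can raise the $s$-wave rate in this channel by more than 4\%.

The calculation is at leading order, with an estimated 5\% uncertainty in the Bino mass. The colored spectrum and the Higgs mass are inherited from a published point, and should be confirmed with a spectrum code that has separate $XF$ and $Xl$ thresholds. We have also not derived $m_E\simeq0.9M$ or $B_0\simeq0.7M_{1/2}$ from a compactification. The predictions are definite: a gluino below about 2.9~TeV, a vector-like lepton of roughly 300--500~GeV, and a present-day annihilation rate close to the thermal value.

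\begin{thebibliography}{99}
\bibitem{Goldberg} H.~Goldberg, Phys. Rev. Lett. {\bf 50}, 1419 (1983); J.~Ellis, J.~S.~Hagelin, D.~V.~Nanopoulos, K.~A.~Olive and M.~Srednicki, Nucl. Phys. B {\bf 238}, 453 (1984).
\bibitem{ATLASgluino} ATLAS Collaboration, arXiv:2211.08028.
\bibitem{Leggett} T.~Leggett, T.~Li, J.~A.~Maxin, D.~V.~Nanopoulos and J.~W.~Walker, Phys. Lett. B {\bf 740}, 66 (2015).
\bibitem{Cremmer} E.~Cremmer, S.~Ferrara, C.~Kounnas and D.~V.~Nanopoulos, Phys. Lett. B {\bf 133}, 61 (1983).
\bibitem{EENZ} J.~Ellis, K.~Enqvist, D.~V.~Nanopoulos and F.~Zwirner, Mod. Phys. Lett. A {\bf 1}, 57 (1986); R.~Barbieri and G.~F.~Giudice, Nucl. Phys. B {\bf 306}, 63 (1988).
\bibitem{Yin} X.~Yin, J.~A.~Maxin, D.~V.~Nanopoulos and T.~Li, arXiv:2310.03622.
\bibitem{LMN26} T.~Li, J.~A.~Maxin and D.~V.~Nanopoulos, arXiv:2611.07385.
\bibitem{Ford} T.~Ford, T.~Li, J.~A.~Maxin and D.~V.~Nanopoulos, arXiv:1908.06149.
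\bibitem{AF} M.~Abdullah and J.~L.~Feng, arXiv:1510.06089.
\bibitem{Araz} J.~Y.~Araz, S.~Banerjee, M.~Frank, B.~Fuks and A.~Goudelis, arXiv:1810.07224.
\bibitem{AFIL} M.~Abdullah, J.~L.~Feng, S.~Iwamoto and B.~Lillard, arXiv:1608.00283.
\bibitem{Falk} T.~Falk, R.~Madden, K.~A.~Olive and M.~Srednicki, Phys. Lett. B {\bf 318}, 354 (1993).
\bibitem{Fukushima} K.~Fukushima, C.~Kelso, J.~Kumar, P.~Sandick and T.~Yamamoto, arXiv:1406.4903.
\bibitem{flipped} S.~M.~Barr, Phys. Lett. B {\bf 112}, 219 (1982); J.~P.~Derendinger, J.~E.~Kim and D.~V.~Nanopoulos, Phys. Lett. B {\bf 139}, 170 (1984); I.~Antoniadis, J.~Ellis, J.~S.~Hagelin and D.~V.~Nanopoulos, Phys. Lett. B {\bf 194}, 231 (1987).
\bibitem{Jiang} J.~Jiang, T.~Li and D.~V.~Nanopoulos, Nucl. Phys. B {\bf 772}, 49 (2007).
\bibitem{Martin} S.~P.~Martin, arXiv:hep-ph/9709356.
\bibitem{EGNO} J.~Ellis, M.~A.~G.~Garcia, D.~V.~Nanopoulos and K.~A.~Olive, arXiv:1503.08867.
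\bibitem{Planck} Planck Collaboration, arXiv:1807.06209.
\bibitem{ADG} N.~Arkani-Hamed, A.~Delgado and G.~F.~Giudice, Nucl. Phys. B {\bf 741}, 108 (2006).
\bibitem{Gondolo} P.~Gondolo and G.~Gelmini, Nucl. Phys. B {\bf 360}, 145 (1991).
\bibitem{Griest} K.~Griest and D.~Seckel, Phys. Rev. D {\bf 43}, 3191 (1991).
\bibitem{Steigman} G.~Steigman, B.~Dasgupta and J.~F.~Beacom, arXiv:1204.3622.
\bibitem{Cheung} C.~Cheung, L.~J.~Hall, D.~Pinner and J.~T.~Ruderman, arXiv:1211.4873.
\bibitem{LZ} LZ Collaboration, Phys. Rev. Lett. {\bf 135}, 011802 (2025).
\bibitem{CMSVLL} CMS Collaboration, arXiv:2202.08676; arXiv:2405.17605.
\bibitem{ATLASwino} ATLAS Collaboration, arXiv:2108.07586.
\bibitem{Riotto} A.~Riotto and E.~Roulet, Phys. Lett. B {\bf 377}, 60 (1996).
\end{thebibliography}

\end{document}
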